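\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cC}{\mathcal{C}}
\begin{document}

\title{Limits of Circle Covers and the Number of Their Deck Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut and Wilkins proved that circle covers of compact geodesic spaces are closed under Gromov-Hausdorff convergence, with eventually constant deck groups, provided their scales stay away from zero. We extend their theorem to arbitrary scales, and we determine exactly which covers are limits of $\varepsilon$-covers. We then give a sharp form of the finiteness theorem for deck groups. Over spaces covered by $N$ closed balls of radius $\frac{3\varepsilon}{4}(1-\frac1m)$, where $m\geq2$ is an integer, limits of $\varepsilon$-covers have $\exp\Theta(N^{m+1}\log N)$ deck groups up to isomorphism, while circle covers have $\exp\exp\Theta(N)$. The first lower bound comes from an isoperimetric inequality for random $2$-complexes at a constant multiple of the critical density. We also give a counterexample to the conjecture of Plaut-Wilkins on minimal generating sets.
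\end{abstract}

\section{Introduction}

Christina Sormani and Guofang Wei (\cite{SW1}, \cite{SW2}) associated to a geodesic space $X$ its $\delta$-covers, which unwind the topology of $X$ that is visible at scale $\delta$. Conrad Plaut and Jay Wilkins (\cite{PW1}, \cite{PW2}), using the discrete homotopies of Berestovskii-Plaut \cite{BP}, studied the same covers under the name of $\varepsilon$-covers $X_\varepsilon$, where $\delta=\frac{3\varepsilon}{2}$. The deck group is denoted by $\pi_\varepsilon(X)$. A Gromov-Hausdorff limit of $\varepsilon$-covers need not be an $\varepsilon$-cover. For this reason Plaut-Wilkins introduced the \emph{circle covers} $X_\varepsilon^{\cC}$, obtained from $X_\varepsilon$ by closing up the lifts of a collection $\cC$ of essential circles. We call $\varepsilon$ the \emph{scale} and write $\pi_\varepsilon^{\cC}(X)$ for the deck group (Definition \ref{cc}).

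Their main theorem (Theorem 1, \cite{PW2}) concerns circle covers of a convergent sequence $X_i\to X$ of compact geodesic spaces. If the scales have a positive lower bound, then a subsequence converges to a circle cover of $X$, and its deck groups are eventually isomorphic to that of the limit. This leaves three questions. What happens without the lower bound? Which circle covers really are limits of $\varepsilon$-covers? And how many limits, and how many deck groups, are possible?

For a group $G$ of isometries, let $G(r)$ be the normal subgroup generated by the elements that move some point a distance less than $3r$. Convergence of covers always means pointed Gromov-Hausdorff convergence under which the projections converge.

\begin{theorem}\label{main}
Suppose that $X_i\to X$ are compact geodesic spaces and that $Y_i$ is any circle cover of $X_i$, with deck group $G_i$. After passing to a subsequence, there is a collection $\cC$ of essential circles in $X$ with the following properties.
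\begin{enumerate}
\item For every $r>0$ that is not a homotopy critical value of $X$, we have $Y_i/G_i(r)\to X_r^{\cC}$, and $G_i/G_i(r)\cong\pi_r^{\cC}(X)$ for all large $i$.
\item Suppose that $(Y_i,G_i)$ converges equivariantly to $(Y,G)$ with $Y$ proper, and let $p:Y\to X$ be the limit of the projections. Then $Y/G(r)=X_r^{\cC}$ and $G/G(r)\cong\pi_r^{\cC}(X)$ for every $r>0$. Every cover of $X$ through which $p$ factors is covered by one of these.
\item If moreover $p$ is a covering map, then it is a circle cover. For large $i$ there are then finite normal subgroups $F_i\subset G_i$, with orbits of diameter tending to $0$, such that $G_i/F_i\cong G$.
\end{enumerate}
\end{theorem}

If $0<\varepsilon\leq\liminf\varepsilon_i$, where $\varepsilon_i$ is the scale of $Y_i$, take $r$ slightly less than $\varepsilon$. Then $G_i(r)$ is eventually trivial and the first part is the theorem of Plaut-Wilkins, whose tools we use in the proof. The first part does not require any subsequence of $Y_i$ to converge. For convergent sequences of simply connected spaces, isomorphisms of this kind between quotient groups are due to Fukaya-Yamaguchi (Theorem 3.10, \cite{FY}) and, in greater generality, to Wang \cite{W}. The second part is related to the theorem of Ennis-Wei \cite{EW} on limits of universal covers, but it needs neither a dimension bound nor the existence of universal covers.

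\begin{theorem}\label{exact}
For a cover $Y$ of a compact geodesic space $X$ and $\varepsilon>0$, the following are equivalent.
\begin{enumerate}
\item $Y$ is a limit of covers $(X_i)_{\varepsilon_i}$, with $X_i\to X$ compact geodesic and $\varepsilon_i\to\varepsilon$.
\item $Y$ is such a limit with $\varepsilon_i=\varepsilon$ for all $i$.
\item $Y=X_\varepsilon^{\cC}$, where every circle in $\cC$ has length exactly $3\varepsilon$.
\end{enumerate}
\end{theorem}

The new point is that every cover in the third class occurs. Most of our work goes into the next theorem.

\begin{theorem}\label{count}
Fix an integer $m\geq2$ and $\varepsilon>0$. Let $\mathcal X_N$ be the class of compact geodesic spaces that can be covered by $N$ closed balls of radius $\rho=\frac{3\varepsilon}{4}(1-\frac1m)$. There are constants $0<c<C$, depending only on $m$, such that the following hold for all large $N$.
\begin{enumerate}
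\item Consider the covers of spaces in $\mathcal X_N$ that are limits of $\varepsilon_i$-covers with $\liminf\varepsilon_i\geq\varepsilon$. Altogether they have at most $\exp(CN^{m+1}\log N)$ deck groups up to isomorphism, and each $X\in\mathcal X_N$ has at most this many such covers. There is a single $X\in\mathcal X_N$ for which the limits of $\varepsilon$-covers have at least $\exp(cN^{m+1}\log N)$ pairwise non-isomorphic deck groups.
\item The same statements hold for circle covers of scale at least $\varepsilon$, with the bounds $\exp\exp(CN)$ and $\exp\exp(cN)$.
\end{enumerate}
\end{theorem}

For example, $N$ balls of radius $\delta/4$ allow $\exp\Theta(N^3\log N)$ deck groups for limits of $\delta$-covers. As $m$ grows the radii increase to $\frac{3\varepsilon}4$. There no bound exists, as one sees by joining two points by many edges of length $\frac{3\varepsilon}2$.

Earlier estimates are stated in terms of covering numbers at smaller radii. In \cite{PW1}, $\pi_\varepsilon(X)$ is given a triangular presentation with $N^{O(1+\operatorname{diam}X/\varepsilon)}$ generators. The same paper has a cubic bound for the number of inequivalent essential circles, which gives $\exp O(N^3)$ limits of $\varepsilon$-covers of a fixed space; for radius $\frac\varepsilon4$ we improve this in Remark \ref{fivehalves}. Plaut \cite{P} bounded the number of entourage covers of a fixed space by $\exp\exp O(N\log N)$, and Rudyak-Sabourau \cite{RS} counted fundamental groups by means of nerves. We know of no earlier matching lower bounds.

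To obtain the factor $\log N$ in the first lower bound, we use random relators whose number is within a constant factor of the largest possible. The hyperbolicity theorems for random groups (see \cite{O}) and random $2$-complexes \cite{BHK} stay below this critical density by an unbounded factor; compare \cite{LP}. From those works we borrow the idea of sorting the faces of a van Kampen diagram by multiplicity. The additional device that reaches a constant factor is to replace the multiplicities by a concave power of them.

Section 2 contains the background. In Section 3 we present deck groups by short relators and deduce the upper bounds. Section 4 constructs the groups needed for the first lower bound. In Section 5 we realize them geometrically and prove the three theorems. The last section contains the counterexample and some questions.

\section{Background and Examples}

Throughout, $X$ is a compact geodesic space with a basepoint. Covers are connected and pointed, and carry the lifted geodesic metric. An $\varepsilon$-chain is a finite sequence of points with consecutive distances less than $\varepsilon$, and an $\varepsilon$-homotopy inserts or removes one interior point at a time. The classes of chains starting at the basepoint form the regular cover $X_\varepsilon$.

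We mostly use paths. Two paths with the same endpoints are \emph{$\varepsilon$-homotopic} if their lifts to $X_\varepsilon$ from a common point end at a common point. A loop is \emph{$\varepsilon$-null} if it lifts to a loop. An \emph{essential circle} is a loop of length $3\tau>0$ that is not $\tau$-null. The numbers $\tau$ that occur are the \emph{homotopy critical values}. We need the following facts from \cite{PW1} and \cite{PW2}; numbers in \cite{PW2} refer to the arXiv version.

\begin{enumerate}
\item[(F1)] Every loop shorter than $3\varepsilon$ is $\varepsilon$-null, and $X_\varepsilon$ covers any cover in which all lifts of such loops are loops. Every cover of $X$ is covered by some $X_\varepsilon$. (Corollary 7, and Proposition 14 with its proof, \cite{PW2}.)
\item[(F2)] Loops at uniform distance less than $\varepsilon$ determine the same conjugacy class in $\pi_\varepsilon(X)$, and the same element if both are based at the basepoint. (Interpolate between fine subdivision chains one point at a time.)
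\item[(F3)] The critical values are discrete in $(0,\infty)$. For $r<s$, the kernel of $\pi_r(X)\to\pi_s(X)$ is normally generated by the essential circles with length in $[3r,3s)$. In particular $X_r=X_s$ if $[r,s)$ contains no critical value. (Theorem 24, \cite{PW2}.)
\item[(F4)] Essential circles are isometrically embedded \cite{PW1}, so their lengths are at most $2\operatorname{diam}X$.
\end{enumerate}

\begin{definition}\label{cc}
For a collection $\cC$ of essential circles, let $K_\varepsilon(\cC)\subset\pi_\varepsilon(X)$ be the normal subgroup that they generate. The circle cover $X_\varepsilon^{\cC}$ is $X_\varepsilon/K_\varepsilon(\cC)$, and $\pi_\varepsilon^{\cC}(X)=\pi_\varepsilon(X)/K_\varepsilon(\cC)$.
\end{definition}

Circles shorter than $3\varepsilon$ contribute nothing. By (F2), (F4) and Ascoli's Theorem, $\cC$ may always be replaced by a finite subcollection. We specify the circles themselves, as in the statement of Theorem 1 of \cite{PW2}. The description by triads in that paper amounts to taking all circles through the given triads.

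\begin{lemma}\label{quot}
Let $Y=X_\varepsilon^{\cC}$ have deck group $G$, and let $\cC^*$ consist of all essential circles that lift to loops in $Y$. Then $Y/G(r)=X_r^{\cC^*}$ for every $r>0$.
\end{lemma}

\begin{proof}
An element of $G$ moves some point less than $3r$ exactly when it is represented by a conjugate of a loop shorter than $3r$. For $r\geq\varepsilon$ the claim therefore follows from (F1). For $r<\varepsilon$ the group $G(r)$ is trivial, and $Y=X_r^{\cC^*}$ by (F3).
\end{proof}

When $X_i\to X$, we regard all these spaces as subsets of one compact metric space, converging in the Hausdorff sense together with their basepoints. The next statement combines Theorem 32 and Propositions 29 and 33 of \cite{PW2}. The isomorphism is induced by moving the points of a chain to nearby points of $X$.

\begin{proposition}\label{stable}
Let $X_i\to X$, and suppose that $r$ is not a critical value of $X$. For large $i$ there are isomorphisms $\theta_i:\pi_r(X_i)\to\pi_r(X)$ under which loops at uniform distance less than $r/10$ have corresponding conjugacy classes (corresponding classes, if they are based). If $\theta_i$ carries a normal subgroup $H_i$ onto a fixed subgroup $H$, then $(X_i)_r/H_i\to X_r/H$.
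\end{proposition}

If $(Y_i)$ converges to a proper space $Y$, then a subsequence of $(Y_i,G_i)$ converges equivariantly to $(Y,G)$, with $G$ a closed group of isometries. The projections converge to a map $p$ that identifies $X$ with $Y/G$ (see \cite{FY}).

\begin{example}
Let $X_i$ be the product of a fixed circle with a round projective plane of diameter $1/i$. The universal covers are $\varepsilon_i$-covers with $\varepsilon_i\to0$, and they converge to the universal cover of the circle. Their deck groups are $\mathbb Z\times\mathbb Z_2$, so the subgroups $F_i$ in Theorem \ref{main} cannot be omitted.
\end{example}

\begin{example}\label{product}
Let $B$ be a wedge of three circles of length $3\varepsilon$, let $S^1$ have length $3\varepsilon\ell$ for an integer $\ell\geq1$, and give $X=S^1\times B$ the maximum metric. Then $X_\varepsilon$ is the universal cover, and $X$ is covered by $O(\ell)$ balls of radius $\frac{3\varepsilon}8$.

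For a word $w$ of length at most $\ell$ in the three generators of $\pi_1(B)$, let $\gamma_w$ go once around $S^1$ while tracing $w$ in $B$, both at constant speed. It has length $3\varepsilon\ell$. It is essential, because every shorter loop has degree $0$ over $S^1$. Closing up $\gamma_1$ and some of the $\gamma_w$, we see that every group with three generators and relators of length at most $\ell$ is the deck group of a circle cover of $X$ of scale $\varepsilon$.
\end{example}

\section{Presentations of Deck Groups}

Fix an integer $k\geq3$ and $\tau>0$, and put $L=3\tau$ and $s=L/k$. Suppose that $X$ is covered by $N$ closed balls of radius $\rho$, where
\begin{equation}\label{radius}
2\rho+s\leq L/2 .
\end{equation}
For $k=2m$, the radius in Theorem \ref{count} satisfies this for all $\tau\geq\varepsilon$.

Take a center as basepoint. Let $\Gamma_\tau$ be the graph on the centers in which distinct $a,b$ are adjacent if $d(a,b)<L/2$. Map it to $X$ using a fixed geodesic for each pair. We allow walks in $\Gamma_\tau$ to have stationary steps. By (F1), any path shorter than $L/2$ between two centers is $\tau$-homotopic to the corresponding step.

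\begin{proposition}\label{present}
The homomorphism $\pi_1(\Gamma_\tau)\to\pi_\tau(X)$ is onto, and its kernel is normally generated by closed walks with $k$ steps. Every loop of length exactly $L$ is conjugate in $\pi_\tau(X)$ to a closed walk with $k$ steps.
\end{proposition}

\begin{proof}
For $x\in X$ choose a center $h(x)$ within distance $\rho$, with $h(a)=a$ for each center $a$. Subdivide a rectifiable path $\gamma$ into arcs shorter than $s$ and apply $h$ to the division points. By (\ref{radius}) this gives a walk $w(\gamma)$. It is $\tau$-homotopic to $\gamma$ with its ends joined to their centers by geodesics.

Let $P$ be $\Gamma_\tau$ with a disc attached along each $\tau$-null closed walk with $k$ steps. Adding a division point changes $w(\gamma)$ by a $\tau$-null walk with three steps, so the class of $w(\gamma)$ in $P$ does not depend on the subdivision. A loop shorter than $L$ can be divided into $k$ arcs shorter than $s$, so its walk is null in $P$. Joining the points of $\tau$-chains by geodesics, we thus obtain a homomorphism $w:\pi_\tau(X)\to\pi_1(P)$.

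The geodesic chosen for an edge can be divided into $\lceil k/2\rceil\leq k-1$ arcs shorter than $s$, so its walk is homotopic in $P$ to that edge. Hence $w$ is inverse to the natural map $\pi_1(P)\to\pi_\tau(X)$.

Now let $\gamma$ have length $L$ and unit speed. A subset of $\mathbb R$ has only countably many points that are isolated from the right. So we may choose $t$ such that each of the $k$ parameters $u=t+ls$ is a limit from the right of parameters $u'$ with $d(\gamma(u'),h(\gamma(u)))\leq\rho$. Consider the path from $h(\gamma(u))$ to $\gamma(u)$, along $\gamma$ to $\gamma(u+s)$, and on to $h(\gamma(u+s))$. By (F1) it is $\tau$-homotopic to the path that joins $\gamma$ at $\gamma(u')$ instead. The latter is shorter than $2\rho+s\leq L/2$, so it is $\tau$-homotopic to a single step.
\end{proof}

\begin{corollary}\label{upper1}
Consider the covers $X_\tau^{\cC}$ with $X\in\mathcal X_N$, $\tau\geq\varepsilon$, and all circles in $\cC$ of length $3\tau$. The number of their deck groups, and the number of such covers of a given $X$, are at most $2^{N^2}N^{2mN^{m+1}}$.
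\end{corollary}

\begin{proof}
By Proposition \ref{present}, the deck group is the quotient of $\pi_1(\Gamma_\tau)$ by closed walks with $2m$ steps. Attach discs along these one at a time, skipping any walk that is already null-homotopic. Each walk that we keep makes two walks with $m$ steps homotopic that were not homotopic before. There are at most $N^{m+1}$ walks with $m$ steps, so we keep at most $N^{m+1}$ relators.

Each relator is one of at most $N^{2m}$ walks, and there are at most $2^{N^2}$ graphs. This bounds the number of pairs consisting of the graph and the kernel. For a given $X$ the pair determines the cover, since $\Gamma_\tau\supset\Gamma_\varepsilon$ and $\pi_1(\Gamma_\varepsilon)$ maps onto $\pi_\varepsilon(X)$.
\end{proof}

\begin{remark}\label{fivehalves}
For radius $\frac\varepsilon4$ we may take $k=3$, and both numbers are at most $\exp O(N^{5/2}\log N)$. Here we use an argument of Brown-Erd\H{o}s-S\'os \cite{BES}. The triangles that we keep contain no sphere. So for each pair of vertices $u,v$, the edges $ab$ for which both $uab$ and $vab$ are kept form a forest. If $d_e$ kept triangles contain the edge $e$, it follows that $\sum_e\binom{d_e}2\leq N^3$, and hence $\sum_ed_e=O(N^{5/2})$.
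\end{remark}

\begin{proposition}\label{double}
The second part of Theorem \ref{count} holds.
\end{proposition}

\begin{proof}
By (F3), a circle cover of scale at least $\varepsilon$ is also one of scale $\varepsilon$. Take $\tau=\varepsilon$ and $k=2m$. Divide an essential circle of length at least $L$ into equal arcs with length in $[s/2,s)$, and form the associated walk. If two division points have equal or adjacent centers, their distance is less than $L/2+2\rho<L$. By (F4) they are then fewer than $4m$ arcs apart.

So the walk has at most $8mN$ steps, and each of its vertices is equal or adjacent to at most $8m$ of its vertices. Choosing first the vertex set and then the steps, we see that a graph on $N$ vertices has at most $e^{CN}$ such walks. With Proposition \ref{present}, this leaves at most $2^{N^2}2^{N^{2m}}2^{e^{CN}}$ choices of graph and relators, which proves the upper bounds.

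For the lower bound we use Example \ref{product}. The wreath product $Q=\mathbb Z_2\wr\mathbb Z_n$ has order $n2^n$ and two generators in which every element has length at most $3n$. It therefore has a presentation with relators of length at most $6n+1$. Let $\Omega$ be a union of conjugacy classes of $Q$ contained in $\mathbb Z_2^n\setminus\{0\}$; there are at least $2^{(2^n-1)/n}$ choices. The group
\[
G_\Omega=\langle Q,z\mid [z,qzq^{-1}]=1\text{ for }q\in\Omega\rangle
\]
has three generators and relators of length at most $16n$.

The kernel $A$ of $G_\Omega\to Q$ is the right-angled Artin group of the graph on $Q$ with edges $\{g,gq\}$, $q\in\Omega$. The edges give a basis of $H_2(A;\mathbb Q)$, on which $Q$ acts by signed permutations. An element $h\neq1$ can preserve an edge only by reversing it, and it reverses some edge exactly when $h\in\Omega$. So $\Omega$ is the set of $h\neq1$ with non-zero trace on $H_2(A;\mathbb Q)$.

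Thus $\Omega$ is determined by the group together with its homomorphism to $Q$. A group with three generators has at most $|Q|^3$ homomorphisms to $Q$, so the $G_\Omega$ lie in at least $2^{(2^n-1)/n}/(n2^n)^3$ isomorphism classes. We may take $n$ proportional to $N$.
\end{proof}

\section{Random Quotients at the Critical Density}

In this section $m\geq2$ is fixed and $n$ is large. The letter $C$ denotes varying constants that depend only on $m$. Let $\Gamma$ be the complete tripartite graph with parts $V_1,V_2,V_3$ of size $n$. A \emph{cell} is either a triangle of $\Gamma$ or a \emph{long cell}, meaning an embedded cycle of length $2m$ in $V_1\cup V_2$. We write $|\sigma|$ for the length of a cell. For a set $P$ of cells, $\pi_1(P)$ is the fundamental group of $\Gamma$ with a disc attached along each member of $P$.

\begin{theorem}\label{groups}
There is a set $T$ of triangles, containing every edge of $\Gamma$, such that the groups $\pi_1(T\cup U)$, as $U$ ranges over sets of long cells, lie in at least $\exp(cn^{m+1}\log n)$ isomorphism classes. Here $c=c(m)>0$.
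\end{theorem}

For a set $Z$ of cells, let $d_e$ be the number of its cells containing the edge $e$, and put
\[
F(Z)=\#\{e:d_e=1\},\qquad S(Z)=\sum_e\max\{d_e-2,0\}.
\]
Let $\chi(Z)$ be the Euler characteristic of the union of the closed discs of $Z$. Call $Z$ \emph{strongly connected} if any two of its cells are joined by a sequence of its cells in which consecutive ones share an edge. Put $R=\lceil\log^8n\rceil$.

\begin{definition}
A non-empty set $Z$ of cells is \emph{bad} if it is strongly connected, $|Z|\leq R$, $\chi(Z)\leq2$, and
\[
F(Z)\leq\tfrac34S(Z)+|Z|/\log n .
\]
A set of cells is \emph{good} if it has no bad subset.
\end{definition}

\begin{lemma}\label{bad}
There is a constant $a=a(m)\in(0,1)$ such that, with $q_\sigma=(a/\sqrt n)^{|\sigma|-2}$,
\[
\sum_{Z\text{ bad}}\ \prod_{\sigma\in Z}q_\sigma\leq n^{2+o(1)} .
\]
\end{lemma}

\begin{proof}
Let $Z$ be bad, with $j$ cells of total length $\ell$ and with $v$ vertices. It has $(\ell+F-S)/2$ edges, so
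\begin{equation}\label{euler}
v-\ell/2+j=\chi+(F-S)/2 .
\end{equation}
Take disjoint copies of its cells and glue them only along the edges with $d_e=2$. The result is a compact surface $\Sigma$ with $v'\geq v$ vertices and $b$ boundary edges, where $F+S\leq b\leq F+3S$. By strong connectivity it has $\kappa\leq b+1$ components. Put $\beta=2\kappa-\chi(\Sigma)\geq0$ and $u=b+1+(2-\chi(Z))$, so that $u\leq CR$. Since $\chi(\Sigma)=v'-(\ell+b)/2+j$, equation (\ref{euler}) gives
\[
\beta+(v'-v)=2\kappa-\chi(Z)+(b-F+S)/2\leq3u .
\]

We claim that for given $j,F,S,\chi$ there are at most $C^j(CR)^{Cu}$ possibilities for the cell complex $\Sigma$, where $u$ now denotes its largest value compatible with these data. First glue the cells along a spanning forest of the dual graph. This gives $\kappa$ discs without interior vertices, in at most $C^j$ ways. The boundaries of the discs map onto a graph $J\subset\Sigma$ with $\kappa$ components and first Betti number $\beta$.

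A vertex of degree one in $J$ comes from two adjacent sides folded together. Remove such folds repeatedly. The pairs of sides removed are specified by writing an opening bracket, a closing bracket, or nothing on each side, so there are at most $3^{2mj}$ choices. In the graph that remains, the degrees of the vertices of degree at least three sum to at most $6\beta$.

Cut the remaining disc boundaries at all corners lying over these vertices, over the at most $b$ boundary vertices of $\Sigma$, and over one further vertex in each component. This gives at most $Cu$ arcs. Each arc is either an unglued side or is glued as a whole to another arc. The cuts, the pairing and the orientations can be chosen in at most $(CR)^{Cu}$ ways, which proves the claim.

The set $Z$ is determined by $\Sigma$ and a map from its $v'$ vertices to $\Gamma$ taking $v$ values. There are at most $(3n)^v(v')^{2(v'-v)}$ such maps. Also $\prod q_\sigma\leq a^jn^{-\ell/2+j}$. By (\ref{euler}), the sets with given $j,F,S,\chi$ therefore contribute at most
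\[
(Ca)^j(CR)^{Cu}\,n^{\chi+(F-S)/2}.
\]
Badness gives $(F-S)/2\leq-S/8+j/(2\log n)$ and $u\leq4S+j/\log n+1+(2-\chi)$. The terms $j/\log n$ contribute only a factor $C^j$. So the contribution is at most
\[
(Ca)^j\,n^2(CR)^C\left(\frac{(CR)^C}{n}\right)^{2-\chi}\left(\frac{(CR)^{C}}{n^{1/8}}\right)^{S}.
\]
Choose $a$ with $Ca<1$, and sum over the $O(R^4)$ values of $j,F,S,\chi$.
\end{proof}

A \emph{diagram} $D$ over $P$ is a finite family of faces, each a copy of a cell of $P$, together with a pairing of some of their sides. Paired sides must lie over the same edge of $\Gamma$ and belong to copies of \emph{different} cells. Let $|D|$ be the number of faces and $\partial D$ the number of unpaired sides. We call $D$ planar if its dual graph is planar.

\begin{proposition}\label{isop}
If $P$ is good, then every planar diagram over $P$ satisfies $|D|\leq4(\log n)^3\,\partial D$.
\end{proposition}

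\begin{proof}
We first check that every $Z\subset P$ with $|Z|\leq R$ satisfies
\begin{equation}\label{free}
F(Z)-\tfrac34S(Z)\geq|Z|/\log n .
\end{equation}
Both sides are additive over strongly connected components, so we may assume that $Z$ is strongly connected. If $\chi(Z)\leq2$, then (\ref{free}) holds because $Z$ is not bad. Otherwise $Z$ carries a non-zero rational $2$-cycle. The support $Z'$ of a cycle with minimal support is strongly connected, and it has second Betti number $1$ and $F(Z')=0$. So $Z'$ is bad, a contradiction.

Next suppose that $|D|\leq R$. Let $\mu(\sigma)$ be the number of copies of $\sigma$ in $D$, and put $w(\sigma)=\mu(\sigma)^{3/4}$. Fix an edge $e$. List the multiplicities of the cells containing it as $\mu_1\geq\mu_2\geq\cdots$, padding with zeros, and put $w_i=\mu_i^{3/4}$. If $\partial_e$ unpaired sides lie over $e$, the pairing condition gives $\mu_1\leq\partial_e+\sum_{i\geq2}\mu_i$. We claim that
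\begin{equation}\label{concave}
w_1-w_2\leq\partial_e+\tfrac34\sum_{i\geq3}w_i .
\end{equation}
If $\mu_2=0$, then $w_1\leq\mu_1\leq\partial_e$. Otherwise concavity gives
\[
w_1-w_2\leq\tfrac34\mu_2^{-1/4}(\mu_1-\mu_2)\leq\tfrac34\mu_2^{-1/4}\Bigl(\partial_e+\sum_{i\geq3}\mu_i\Bigr),
\]
and (\ref{concave}) follows because $\mu_2\geq1$ and $\mu_i\leq\mu_2$ for $i\geq3$.

Apply (\ref{free}) to $Z_t=\{\sigma:w(\sigma)>t\}$ and integrate over $t>0$. The edge $e$ contributes $w_1-w_2$ to $\int F(Z_t)\,dt$ and $\sum_{i\geq3}w_i$ to $\int S(Z_t)\,dt$. So (\ref{concave}) yields $\sum_\sigma w(\sigma)\leq(\log n)\,\partial D$. As $\mu(\sigma)\leq R$, we obtain
\begin{equation}\label{local}
|D|\leq R^{1/4}(\log n)\,\partial D\leq2(\log n)^3\,\partial D .
\end{equation}

Finally let $D$ be any planar diagram. By Lipton-Tarjan (Theorem 2, \cite{LT}), one can remove $O(M/\sqrt R)$ vertices from a planar graph with $M$ vertices so that every remaining component has at most $R$ vertices. The dual graph of $D$ has degrees at most $2m$. Thus undoing at most $C|D|/\sqrt R$ pairings splits $D$ into diagrams with at most $R$ faces. Summing (\ref{local}) over these gives
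\[
|D|\leq2(\log n)^3\bigl(\partial D+C|D|/\log^4n\bigr).
\]
For large $n$ the last term can be absorbed on the left.
\end{proof}

\begin{corollary}\label{indep}
Let $P$ be good.
\begin{enumerate}
\item A null-homotopic closed walk of length $\ell$ bounds a van Kampen diagram with at most $4\ell(\log n)^3$ faces.
\item No $\sigma\in P$ is trivial in $\pi_1(P\setminus\{\sigma\})$.
\end{enumerate}
\end{corollary}

\begin{proof}
A van Kampen diagram of least area is reduced. Since cells are embedded cycles, this means that adjacent faces are copies of different cells. So it gives a planar diagram in our sense, which proves the first part.

If $\sigma$ were trivial in $\pi_1(P\setminus\{\sigma\})$, a least area diagram for it would be a disc, because $\sigma$ is embedded. Capping it with $\sigma$ would give a non-empty planar diagram over $P$ with $\partial D=0$.
\end{proof}

It remains to prevent many different quotients of $\pi_1(\Gamma)$ from being isomorphic as abstract groups. We adapt the spectral method of \.Zuk \cite{Z}, in the form used for actions on trees by Izeki-Nayatani \cite{IN}. Call a set $T$ of triangles \emph{expanding} if $|T|\leq2n^{2.05}$, every edge of $\Gamma$ lies in a triangle of $T$, and in every vertex link the second smallest eigenvalue of the normalized Laplacian is at least $0.9$.

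We use two standard facts. First, suppose a presentation has relators of bounded length and satisfies a linear isoperimetric inequality with constant $A\geq1$. Then its Cayley graph is $\delta$-hyperbolic with $\delta$ bounded by a fixed polynomial in $A$ (Proposition 15, \cite{O}; see also the proof of Theorem III.H.2.9, \cite{BH}). Second, a union of $M\geq2$ geodesics from a common point in a $\delta$-hyperbolic space maps onto a finite metric tree, by a map that does not increase distances and decreases them by $O(\delta\log M)$ at most (Chapter 2, Theorem 12, \cite{GH}).

\begin{proposition}\label{rigid}
Let $T$ be expanding, and let $G=\pi_1(P)$ for a good set $P$. The homomorphisms $\pi_1(\Gamma)\to G$ that kill $T$ have at most $\exp(n^{2.1})$ different kernels.
\end{proposition}

\begin{proof}
Present $G$ with the edges of $\Gamma$ as generators. The relators are the cells of $P$ and the edges of a spanning tree of diameter at most $4$. By Corollary \ref{indep}, this presentation has a linear isoperimetric inequality with constant $C\log^3n$. So its Cayley graph is $\delta$-hyperbolic with $\delta\leq\log^Cn$. Write $|g|$ for word length.

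A homomorphism as in the statement is given by labels $g_{xy}=g_{yx}^{-1}\in G$ on the oriented edges, with $g_{xy}g_{yz}=g_{xz}$ on each triangle of $T$. Replacing $g_{xy}$ by $h_x^{-1}g_{xy}h_y$ does not change the kernel. Choose the $h_x$ to minimize $E$, the average of $|g_e|^2$ over all pairs consisting of a triangle of $T$ and an edge $e$ of it.

Fix a vertex $x$. Let $xyz$ be a uniformly random triangle of $T$ at $x$, with $y,z$ in random order, and put
\[
A_x^2=\mathbb E|g_{xy}|^2,\qquad B_x^2=\mathbb E|g_{yz}|^2=\mathbb E\,d(g_{xy},g_{xz})^2 .
\]
By minimality, $A_x^2\leq\mathbb E\,d(h,g_{xy})^2$ for every $h\in G$. Approximate the geodesics from $1$ to the points $g_{xy}$ by a tree, with error $\Delta\leq\log^Cn$. Let $\bar y$ be the image of $g_{xy}$, and let $o$ be a point of the tree minimizing $\mathbb E\,d(o,\bar y)^2$. Taking $h$ within distance $1$ of a preimage of $o$, we get
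\[
A_x\leq\bigl(\mathbb E\,d(o,\bar y)^2\bigr)^{1/2}+\Delta+1 .
\]

Give each branch at $o$ the weight $\mathbb E[d(o,\bar y)\mathbf 1_{\bar y\in\text{branch}}]$. Since $o$ is a minimum, no weight exceeds the sum of the others. So the weights are the side lengths of a closed, possibly degenerate, plane polygon. Let $f(y)\in\mathbb R^2$ have length $d(o,\bar y)$ and the direction of the side belonging to the branch of $\bar y$. Then $\mathbb Ef(y)=0$ and $|f(y)-f(z)|\leq d(\bar y,\bar z)$. The spectral gap of the link gives
\[
B_x^2\geq\mathbb E|f(y)-f(z)|^2\geq1.8\,\mathbb E|f(y)|^2=1.8\,\mathbb E\,d(o,\bar y)^2 .
\]
Hence $A_x\leq B_x/\sqrt{1.8}+\Delta+1$.

If $x$ is weighted by the number of its triangles, both $A_x^2$ and $B_x^2$ average to $E$. By Minkowski's inequality, $\sqrt E\leq\sqrt{E/1.8}+\Delta+1$, so $E\leq\log^Cn$. Every edge lies in a triangle, and therefore $\sum_e|g_e|\leq3|T|E\leq n^{2.06}$. There are $3n^2$ edges and $3n^2$ generators, so at most $\exp(n^{2.1})$ labelings satisfy this bound.
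\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Form $T$ by choosing each triangle with probability $n^{-0.95}$. Form $U$ by choosing each long cell with probability $p=(a/\sqrt n)^{2m-2}$. All choices are independent, and each cell $\sigma$ is chosen with probability at most $q_\sigma$.

With probability tending to $1$, the set $T$ is expanding. Indeed, each link is a random bipartite graph with expected degree $n^{0.05}$. With probability at least $1-n^{-2}$, the eigenvalues of its normalized Laplacian are within $O(\sqrt{n^{-0.05}\log n})$ of those of the complete bipartite graph, namely $0,1,\dots,1,2$ (Theorem 2, \cite{CR}). The other two conditions follow from Chernoff's inequality.

With probability tending to $1$, the set $T$ is also good. To see this, note that a bad set of triangles has at least five members. For with at most four triangles, $S=0$ would force $F=0$ and hence a tetrahedron, which $\Gamma$ does not contain. And if $S>0$, exactly one edge lies in three or more triangles, so $S\leq2$ and $F\geq3$. By Lemma \ref{bad}, the expected number of bad subsets of $T$ is thus at most $(n^{-0.45}/a)^5n^{2+o(1)}\to0$.

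Let $B$ be the set of long cells $\sigma$ that belong to some bad $Z$ with $Z\setminus\{\sigma\}\subset T\cup U$. Lemma \ref{bad} gives
\[
\mathbb E|B|\leq Rn^{2+o(1)}/p=n^{m+1+o(1)},\qquad\mathbb E|B\cap U|\leq Rn^{2+o(1)} .
\]
The size of $U$ is concentrated near a positive constant times $n^{m+1}$. We may therefore fix a good expanding $T$ such that, with probability at least $\frac12$ over $U$,
\begin{equation}\label{event}
|U\cup B|\leq n^{m+1.1}\quad\text{and}\quad|U\setminus B|\geq k:=\lceil c_1n^{m+1}\rceil,
\end{equation}
where $c_1>0$ depends only on $m$.

The set $P=T\cup(U\setminus B)$ is good, since a bad subset would contain a long cell, and that cell would lie in $B$. If a long cell $\sigma$ is not in $U\cup B$, then $P\cup\{\sigma\}$ is still good. By Corollary \ref{indep}, $\sigma$ is then non-trivial in $\pi_1(P)$. So the set $\Lambda(U)$ of long cells that are trivial in $\pi_1(P)$ satisfies
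\[
U\setminus B\subset\Lambda(U)\subset U\cup B .
\]

For any fixed set $\Lambda$ of at most $n^{m+1.1}$ long cells, the probability that $|U\cap\Lambda|\geq k$ is at most
\[
(e|\Lambda|p/k)^k\leq(Cn^{1.1-m})^k\leq n^{-k/2}.
\]
Hence $\Lambda(U)$ takes at least $\frac12n^{k/2}$ values on the event (\ref{event}), and so does the kernel of $\pi_1(\Gamma)\to\pi_1(P)$. By Proposition \ref{rigid}, at most $\exp(n^{2.1})$ of these kernels give the same isomorphism class. Since $k\geq c_1n^3$, the theorem follows.
\end{proof}

\section{Gromov-Hausdorff Limits}

We first realize the groups of the last section over a single space with a small covering number.

\begin{proposition}\label{realize}
Let $T$ be as in Theorem \ref{groups}. There is a space $X\in\mathcal X_{4n}$ such that for every set $U$ of long cells, $\pi_1(T\cup U)\cong\pi_\varepsilon^{\cC}(X)$ for some collection $\cC$ of essential circles of length exactly $3\varepsilon$.
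\end{proposition}

\begin{proof}
Put $L=3\varepsilon$ and $s=L/(2m)$, so that $2\rho=L/2-s\geq s$. Split each vertex of $V_2$ into two vertices joined by a new edge, one keeping the edges to $V_1$ and the other the edges to $V_3$. The resulting graph $H$ is simple and bipartite, has $4n$ vertices, and is homotopy equivalent to $\Gamma$. Triangles become $4$-cycles in $H$, and long cells remain $2m$-cycles.

For each cycle $a_1\dots a_k$ in $H$ coming from $T$ or from a long cell, we build a \emph{drum}. Start with a base circle made of $k$ arcs of length $s$. Erect on each arc its own Euclidean rectangle of height $\rho$, and collapse the top side of the $i$th rectangle to a point labeled $a_i$. Different rectangles meet only on the base circle. Let $X$ be the union of all the drums, with equally labeled points identified, and with the length metric. It is a compact geodesic space, covered by the closed $\rho$-balls about the $4n$ vertices.

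Each drum deformation retracts onto the cycle formed by the vertical sides of its rectangles. So $X$ retracts onto a graph obtained from $H$ by repeating each edge, with length $2\rho$, once for every drum that uses it. Identifying repeated edges gives a surjection $\pi_1(X)\to\pi_1(H)$. Its kernel is normally generated by loops of length $4\rho<L$, and each base circle maps to the conjugacy class of its cycle.

We claim that every loop shorter than $L$ becomes trivial in $\pi_1(T)$. A loop that avoids the vertices lies in one drum. If the drum comes from $T$, there is nothing to prove. Otherwise the base circle has length $L$, and projection to it does not increase length, so the loop is null-homotopic.

A loop that meets a vertex splits into passages from one vertex to the next, each inside one drum. Discard the null-homotopic passages, leaving $t$ of them. Each of these corresponds to a walk of $l\geq1$ edges around the cycle of its drum. It must descend through one rectangle, cross $l-1$ arcs, and ascend through a rectangle, so its length is at least $2\rho+(l-1)s$.

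Suppose the loop is non-trivial in $\pi_1(T)$. Then $\sum l\geq4$, because $H$ is simple and bipartite. If $t\geq2$, its length is at least
\[
t(2\rho-s)+s\sum l\geq2(L/2-2s)+4s=L .
\]
If $t=1$, it winds around a single drum, which must come from a long cell. Then $l\geq2m$, and its length is at least $2\rho+(2m-1)s\geq L$. This proves the claim.

It follows that the quotient of $\pi_\varepsilon(X)$ by the base circles belonging to $T\cup U$ is $\pi_1(T\cup U)$. Every base circle has length at most $L$. So it is either $\varepsilon$-null or an essential circle of length $L$, and we let $\cC$ consist of those of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC_i$ consist of all essential circles of $X_i$ that lift to loops in $Y_i$, parameterized on $\mathbb R/\mathbb Z$ with constant speed, together with the constant loops. By (F4) all these loops lie in one compact set of maps into the ambient space. Pass to a subsequence for which the sets $\cC_i$ converge in the Hausdorff sense for the uniform metric. Let $\cC$ be the set of non-constant loops in the limit.

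Each $\gamma\in\cC$ is an essential circle. Indeed, it is a limit of loops $\gamma_i\in\cC_i$ with lengths $3\tau_i$, and along a subsequence $\tau_i\to\tau$. Then $\gamma$ has length at most $3\tau$, so $\tau>0$. Choose a non-critical $r<\tau$ with $X_r=X_\tau$. For large $i$ the loop $\gamma_i$ is not $r$-null, so by Proposition \ref{stable} the loop $\gamma$ is not $\tau$-null. By (F1) its length is exactly $3\tau$.

For any non-critical $r$, Proposition \ref{stable} now shows that $\theta_i(K_r(\cC_i))=K_r(\cC)$ for large $i$. By Lemma \ref{quot}, $Y_i/G_i(r)=(X_i)_r^{\cC_i}$. This proves the first part.

For the second part, let $I_r$ be the image of $p_*\pi_1(Y)$ in $\pi_r(X)$. We claim that $I_r=K_r(\cC)$. It is enough to prove this for non-critical $r$, since the equality passes to larger $r$.

A based loop in $Y$ is a uniform limit of based loops in $Y_i$. Their projections represent elements of $K_r(\cC_i)$, so $I_r\subset K_r(\cC)$ by Proposition \ref{stable}. Conversely, let $\gamma\in\cC$ and let $\alpha$ be a piecewise geodesic from the basepoint to $\gamma(0)$. Then $\alpha*\gamma*\overline\alpha$ is a uniform limit of uniformly Lipschitz loops $\alpha_i*\gamma_i*\overline{\alpha_i}$ with $\gamma_i\in\cC_i$. Their lifts to $Y_i$ are based loops, and a subsequence of the lifts converges to a loop in $Y$ over $\alpha*\gamma*\overline\alpha$. This proves the claim.

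If $p$ factors through a cover of $X$, then by (F1) that cover is a quotient of some $X_r$. The corresponding subgroup contains $I_r$, so the cover is covered by $X_r^{\cC}$.

The normal subgroup $G(r)$ is open, hence closed, in $G$. Every non-trivial element of $G/G(r)$ moves every point of $Y/G(r)$ at least $3r$. So $Y/G(r)$ is a regular cover of $X$ with deck group $G/G(r)$. By (F1) it is covered by $X_r$, and hence by $X_r^{\cC}$.

In the other direction, the claim shows that $p$ lifts to a map $q:Y\to X_r^{\cC}$, which does not increase distances. If $d(y,gy)<3r$, then $q(y)$ and $q(gy)$ are points of one fiber at distance less than $3r$, so they are equal. By uniqueness of lifts, $q\circ g=q$. Thus $q$ factors through $Y/G(r)$, and the two covers coincide.

For the third part, suppose that $p$ is a covering map. By the second part $Y$ is covered by some $X_{r'}^{\cC}=Y/G(r')$. Hence $G(r')$ is trivial and $Y=X_{r'}^{\cC}$. Fix a non-critical $r<r'$, and let $\eta_i$ be the supremum of the displacements $d(y,gy)$, for $y\in Y_i$ and $g\in G_i$, that are at most $3r$.

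After conjugating $g$ we may assume that $y$ is within $\operatorname{diam}X_i$ of the basepoint. So if $\eta_i$ did not tend to $0$, a limit of such elements would be a non-trivial element of $G(r')$. Therefore $\eta_i\to0$.

Since $Y_i$ is connected, for large $i$ each $g\in G_i$ either moves all points at most $\eta_i$ or moves all points more than $3r$. Once $2\eta_i<3r$, the elements of the first kind form a subgroup, which is $F_i:=G_i(r)$. It is finite because $Y_i$ is proper and the action is free with discrete orbits. By the first two parts, $G_i/F_i\cong\pi_r^{\cC}(X)\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Clearly (2) implies (1). Assume (1), and apply the preceding proof to $Y_i=(X_i)_{\varepsilon_i}$. An essential circle lifts to a loop in $Y_i$ only if it is shorter than $3\varepsilon_i$. So the circles in $\cC$ have length at most $3\varepsilon$. Taking $r$ slightly less than $\varepsilon$ gives $Y=X_\varepsilon^{\cC}$, and the shorter circles may be dropped. This is (3).

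Assume (3), with $\cC$ finite, and put $L=3\varepsilon$. For $0<w<L/2$, form $X^w$ by attaching to each circle of $\cC$ the bottom of a cylinder $(\mathbb R/L\mathbb Z)\times[0,w]$ with length element
\[
|dt|+(1-t/L)\,|d\theta| .
\]
Vertical projection is a deformation retraction onto $X$. It moves points at most $w$ and is $(1-w/L)^{-1}$-Lipschitz. Let $Y^w$ be the pullback of $Y$ to $X^w$. The same estimates hold for the retraction $Y^w\to Y$, so $X^w\to X$ and $Y^w\to Y$ as $w\to0$. It remains to show that $Y^w=(X^w)_\varepsilon$.

Each circle of $\cC$ is freely homotopic to the top of its cylinder, which has length $L-w$. So $Y^w$ covers $(X^w)_\varepsilon$. For the converse we use (F1), and must show that loops shorter than $L$ lift to loops in $Y^w$. A loop that misses $X$ is freely homotopic to a power of a circle in $\cC$, so it does.

By approximation we may assume that any other loop makes finitely many excursions into the cylinders. An excursion with maximal height $t_0$ and $\int|d\theta|=\Theta$ has length at least $2t_0+(1-t_0/L)\Theta$. This is less than $L$, so $\Theta<2L$, and the length is therefore at least $\Theta$. Thus the retracted loop is shorter than $L$, and it lifts to a loop in $Y$.
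\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The second part is Proposition \ref{double}. For the first, pass to a subsequence with $\varepsilon_i\to\tau\in[\varepsilon,\infty]$. If $\tau=\infty$ the limit is the trivial cover, which is $X_\tau$ for large finite $\tau$. The upper bounds therefore follow from Theorem \ref{exact} and Corollary \ref{upper1}.

For the lower bound take $n=\lfloor N/4\rfloor$ and the space of Proposition \ref{realize}. By Theorem \ref{exact}, every group in Theorem \ref{groups} is the deck group of a limit of $\varepsilon$-covers over this space.
\end{proof}

\section{A Counterexample and Some Open Problems}

Plaut-Wilkins showed that $\pi_\varepsilon(X)$ is generated by finitely many essential circles joined to the basepoint. They conjectured that some generating set of this form has minimal cardinality among all generating sets. This fails even for flat tori.

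Conway-Sloane \cite{CS} found a lattice $\Lambda\subset\mathbb R^{11}$ that is generated by its shortest non-zero vectors but has no basis consisting of them. Let these vectors have length $3\varepsilon$, and let $X=\mathbb R^{11}/\Lambda$. Then $\pi_\varepsilon(X)=\Lambda$, while $\pi_\tau(X)$ is trivial for $\tau>\varepsilon$. So every essential circle represents a shortest vector, however it is joined to the basepoint. Eleven such vectors cannot generate $\Lambda$, although $\Lambda$ has rank eleven.

The first part of Theorem \ref{count} is sharp only at the stated sequence of radii. At those radii the exponent of $N$ equals $1+\frac{3\varepsilon}{3\varepsilon-4\rho}$, and the upper bound in Remark \ref{fivehalves} fits the same formula. We do not know whether this is the correct exponent for every $0<\rho<\frac{3\varepsilon}{4}$.

Finally, when the limit $Y$ in Theorem \ref{main} is not a cover, the theorem identifies the covers of $X$ lying below $Y$, but not $Y$ itself. Which pairs $(Y,G)$ arise from circle covers whose scales tend to zero?

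\end{document}
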